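# Exact gates and robust qubit inversion of non-Hermitian two-level systems with supersymmetric drivings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex drivings generated from the constant potential by repeated supersymmetric transformations are shown to be universal for the non-Hermitian semi-classical Rabi model. Arbitrary gates in $SL(2,\mathbb C)$ are assigned to $m$ qubits with different splittings, and the duration is fixed in advance. A single nonsingular driving, built with $2m+1$ transformations, then performs all the gates exactly. The same number makes one gate robust, with an error of order $m$ in the splitting. Some targets need at least $2m$ transformations, while for almost every target the minimal number is exactly $\lceil 3m/2\rceil$. For a discrete set of durations the upper bounds increase by one. The drivings and their propagators are elementary functions, and explicit formulas are given for complete inversion with any order of robustness.

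## I. Introduction

Few driving functions $w(t)$ allow a closed solution of the semi-classical Rabi model [1],
$$
\mathcal H=\Delta\sigma_z+w(t)\sigma_x . \tag{1}
$$
Reverse engineering produces many of them when the splitting $\Delta$ has one known value [2]. The problem is harder when one field acts on qubits with different splittings, or when $\Delta$ is uncertain. Lie brackets then give controllability results [3], and robust pulses are usually found by solving for their parameters numerically [4,5]. Inverse scattering gives closed-form selective pulses on a half-line of time [6].

Gain and loss make $w(t)$ complex and provide further means of control [7]. A recent biorthogonal theory gives exact transfers and gates for a fixed non-Hermitian system with several shaped controls [8]. In the related scattering problem, arbitrary data at one wavenumber can be produced by at most four explicit complex potentials, while several wavenumbers have been treated perturbatively [9].

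Supersymmetric (SUSY), or Darboux, transformations [10] have the advantage of solving (1) for all $\Delta$ at once. Chains of them were developed for two-level systems with real fields in [11], and a SUSY pair appears for periodic non-Hermitian drivings in [12]. The starting point of this paper is the work of Bocanegra-Garay and Nieto [13]. From the constant potential they obtain complex drivings proportional to $\tanh[\kappa(t+\eta)]$ or $\tan[\kappa(t+\eta)]$, and they display qubit transitions for selected parameters. This leaves open which operations SUSY drivings can perform, and how many transformations are needed.

Here we show that they perform every operation, on any finite ensemble, to any order of robustness and in any time. The necessary number of transformations is determined exactly for generic targets, and to within one in the worst case, apart from a discrete set of durations. The transformation formulas are classical. The interpolation theorem and the counts appear to be new.

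Section II introduces the model and states the theorem. Section III constructs a driving for an arbitrary target, and Section IV determines the number of transformations. Section V gives explicit inverting drivings. Section VI discusses implementation, and Section VII contains the conclusions.

## II. Exactly-solvable model

Put $w=if$, with $f$ complex. As in [13], write the state as $|\phi\rangle=R\psi$ with $R=e^{-i\pi\sigma_y/4}$. Since $R^{-1}\sigma_zR=-\sigma_x$ and $R^{-1}\sigma_xR=\sigma_z$, the Schrödinger equation becomes
$$
\dot\psi=(z\sigma_x+f(t)\sigma_z)\psi,\qquad z=i\Delta . \tag{2}
$$
The components of $\psi$ solve stationary Schrödinger equations with energy $\Delta^2$ and partner potentials $f^2\pm\dot f$. We keep $\Delta$ as a variable.

Let $U(z)$ be the propagator of (2) from $t=0$ to $t=T>0$. It is entire in $z$ and has determinant one. For $f=0$ it equals
$$
X(z)=e^{zT\sigma_x}=\begin{pmatrix}C&S\\S&C\end{pmatrix},\qquad C=\cosh zT,\quad S=\sinh zT .
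$$

The family $f=\kappa\tanh[\kappa(t+\eta)]$ of [13] is not universal, even for one qubit. It satisfies $f^2+\dot f=\kappa^2$, so that, with $\Omega^2=\kappa^2+z^2$,
$$
U_{11}=\cosh\Omega T+f(0)\frac{\sinh\Omega T}{\Omega},\qquad U_{12}=z\,\frac{\sinh\Omega T}{\Omega}.
$$
For $z\ne0$, the condition $U_{12}=0$ forces $U_{11}=\pm1$. This excludes the NOT gate, which is $\pm i\sigma_z$ in the rotated frame.

### A. SUSY chains

A *chain of order* $N$ consists of complex numbers $\mu_1,\dots,\mu_N$ with distinct nonzero squares, and nonzero vectors $\xi_1,\dots,\xi_N\in\mathbb C^2$, each defined up to a factor. Write
$$
\varphi_k(t)=e^{\mu_kt\sigma_x}\xi_k=(u_k,\ \dot u_k/\mu_k)^{\mathsf T},\qquad \ddot u_k=\mu_k^2u_k .
$$
With the Wronskians $W_1=W(u_1,\dots,u_N)$ and $W_2=W(\dot u_1,\dots,\dot u_N)$, the driving of the chain is
$$
f(t)=(-1)^N\frac{d}{dt}\ln\frac{W_2(t)}{W_1(t)} . \tag{3}
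$$
Neither Wronskian vanishes identically, because the $\mu_k^2$ are distinct and nonzero. The chain is *regular* if $W_1W_2$ has no zero on $[0,T]$.

We recall why (3) is solvable [10,11]. Call a polynomial matrix *graded* if
$$
M(-z)=(-1)^N\sigma_zM(z)\sigma_z .
$$
Its diagonal entries then have the parity of $N$, and its other entries have the opposite parity. If its degree is below $N$, each row and each column has $N$ free coefficients. We seek a graded matrix $D(t,z)=z^NI+\dots$, where the dots denote lower powers, such that
$$
D(t,\mu_k)\varphi_k(t)=0,\qquad k=1,\dots,N. \tag{4}
$$
In one row of (4) the coefficient of $z^n$ multiplies $u_k^{(n)}$, and in the other it multiplies $u_k^{(n+1)}/\mu_k$. The former is the first row for even $N$ and the second row for odd $N$. The linear system (4) is therefore nonsingular exactly when $W_1W_2\neq0$. Since $\det D$ is even, monic and zero at each $\mu_k$,
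$$
\det D=\chi(z):=\prod_{k=1}^N(z^2-\mu_k^2).
$$

By Cramer's rule, the coefficients of $z^{N-1}$ in these two rows are $-\dot W_1/W_1$ and $-\dot W_2/W_2$. With $f$ as in (3), the graded matrix
$$
\dot D+zD\sigma_x-(z\sigma_x+f\sigma_z)D
$$
consequently has degree below $N$. It annihilates each $\varphi_k$ at $z=\mu_k$, so it is zero. Thus $D(t,z)e^{zt\sigma_x}$ solves (2), and a regular chain has
$$
U(z)D(0,z)=D(T,z)X(z)\qquad\text{for all } z. \tag{5}
$$

Every driving of order $N$ is also one of order $N+1$. Indeed, choose a new value $\mu$, replace $u_k$ by $\dot u_k+\mu u_k$, and append $u_{N+1}=e^{\mu t}$. Both Wronskians are multiplied by nonzero multiples of $e^{\mu t}$, so $f$ changes sign. The replacement $\xi_k\to\sigma_x\xi_k$ exchanges the Wronskians up to constants and restores the sign.

### B. Targets and main result

Fix distinct splittings $\Delta_1,\dots,\Delta_J>0$ and positive integers $m_1,\dots,m_J$. Put
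$$
z_j=i\Delta_j,\qquad m=\sum_jm_j,\qquad \Pi(z)=\prod_j(z^2-z_j^2)^{m_j}.
$$
We write $A\equiv B$ if $A-B=O((z-z_j)^{m_j})$ at every $z_j$. The truncated Taylor series at these points form an algebra $\mathcal A$ of dimension $m$. By Hermite interpolation in $z^2$, every element of $\mathcal A$ is represented by an even polynomial of degree at most $2m-2$, and also by an odd polynomial of degree at most $2m-1$. We call these its *interpolants*.

A *target* is an element $G$ of $\mathcal G=SL(2,\mathcal A)$, a connected complex group of dimension $3m$. A regular chain *realizes* $G$ if $U\equiv G$. If all $m_j=1$, this prescribes independent gates on $m$ qubits. If $J=1$ and $G$ is constant, it prescribes one gate with error $O((\Delta-\Delta_1)^m)$.

Call $T$ *nonresonant* if $\sin2\Delta_jT\ne0$ for all $j$ and, when $J\ge2$,
$$
\Delta_1\tan\Delta_1T\neq\Delta_2\tan\Delta_2T .
$$
The remaining durations are zeros of finitely many nonzero entire functions, so they form a discrete set.

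**Theorem.** *Let $T>0$ be nonresonant.*

*(a) Every target is realized by a regular chain of order $2m+1$.*

*(b) The target $G=-i\sigma_zX$ is not realized by any regular chain of order below $2m$.*

*(c) If $N\geq3m/2$, almost every target, in Haar measure on $\mathcal G$, is realized at order $N$. If $N<3m/2$, the realized targets form a null set.*

*For resonant $T$, part (a) holds with order $2m+2$, and the first assertion of (c) holds for $N\ge 3m/2+1$. Both lower bounds hold for every $T$.*

In the original frame, the target in (b) is $-i\sigma_xe^{-i\Delta T\sigma_z}$. It describes free evolution followed by an ideal $\pi$ pulse, which is a complete inversion.

### C. Endpoint matrices and nonsingular drivings

Three elementary facts will be used. The first allows a chain to be designed from its two endpoints.

**Lemma 1.** *Let $P$ and $Q$ be graded of degree $N$, with invertible leading coefficients $P_N$ and $Q_N$. Suppose that a chain satisfies*
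$$
Q(\mu_k)\xi_k=0,\qquad P(\mu_k)X(\mu_k)\xi_k=0\qquad(k=1,\dots,N).
$$
*Then $W_1W_2\ne0$ at $t=0$ and $t=T$. Moreover, $Q=Q_ND(0,z)$ and $P=P_ND(T,z)$.*

*Proof.* Let $M$ be graded of degree below $N$, with $M(\mu_k)\xi_k=0$. The columns of the adjugate $\operatorname{adj}Q(\mu_k)$ are multiples of $\xi_k$. Hence $M\operatorname{adj}Q$ vanishes at each $\mu_k$ and, by parity, at each $-\mu_k$. Its degree is below $2N$, so it is zero, and $M=0$. Thus (4) is nonsingular at $t=0$. Since $Q_N$ is diagonal, $Q_N^{-1}Q$ is graded and is the unique solution. The same argument applies at $t=T$. ∎

The second fact keeps the poles of a complex driving off the time interval.

**Lemma 2.** *Let a chain depend holomorphically on a parameter $s$ in a disc about $0$. If $W_1W_2$ has no zero on the open interval $(0,T)$ for $s=0$, the same holds for almost every $s$ in the disc.*

*Proof.* Put $\tau(t,s)=W_1W_2$. For each $t\in(0,T)$, the function $\tau(t,\cdot)$ is not identically zero. Every zero $(t,s)$ therefore lies in one of the sets
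$$
\{\partial_s^{n-1}\tau=0,\ \ \partial_s^n\tau\ne0\},\qquad n\geq1 .
$$
Each such set is locally a smooth graph $s=s(t)$ over a real interval. The excluded values of $s$ lie on countably many smooth arcs, which have zero area. ∎

Finally, let $r=(r_1,r_2)$ be a first row or first column of a graded matrix of degree at most $N$. Call it *primitive* if $r_1,r_2$ are coprime and $\deg r_2=N-1$.

**Lemma 3.** *Let $r$ be primitive, and let $\tilde r\neq0$ be a second row or second column of a graded matrix of degree below $N$. Then $r\wedge\tilde r:=r_1\tilde r_2-r_2\tilde r_1$ is a nonzero even polynomial of degree at most $2N-2$. In particular, it cannot vanish at all the $\mu_k$ of a chain.*

*Proof.* The parity and degree follow from the grading, which also gives $\deg\tilde r_2\le N-2$. If $r\wedge\tilde r=0$, then $r_2$ divides $\tilde r_2$. This forces $\tilde r_2=0$, and then $\tilde r_1=0$. ∎

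## III. Arbitrary gates: The Pöschl–Teller superpotential

This section proves part (a). We take $N=2m+1$ if $T$ is nonresonant, and $N=2m+2$ otherwise. The standard basis columns are denoted by $e_1,e_2$.

Every target will be reached by perturbing the same singular chain,
$$
\mu_k^*=\frac{i\pi(2k-1)}{2T},\qquad \xi_k=e_2 . \tag{6}
$$
Here $u_k\propto\sin(2k-1)x$, with $x=\pi t/(2T)$. Both $\sin(2k-1)x/\sin x$ and $\cos(2k-1)x/\cos x$ are polynomials of degree exactly $k-1$ in $\sin^2x$. Therefore
$$
W_1\propto\sin^Nx\,(\sin2x)^{N(N-1)/2},\qquad W_2\propto\cos^Nx\,(\sin2x)^{N(N-1)/2}. \tag{7}
$$
These functions have no zero for $0<t<T$. The driving is the Pöschl–Teller superpotential $\pm(N\pi/T)/\sin(\pi t/T)$, which is singular at both endpoints.

### A. Choice of the factorization energies

Put $\Pi_*=z^{N-1-2m}\Pi$. Let $\hat p\equiv(C,-S)$ be the row of interpolants with the parities of a first row. The function
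$$
\hat F=\hat pXe_2/\Pi
$$
is entire, because its numerator has definite parity and $\hat pX\equiv(1,0)$.

For nonresonant $T$, all $C(z_j)$ are nonzero, and so $\hat p_1$ is a nonzero polynomial. For resonant $T$, add $c\Pi$ to $\hat p_1$, which adds $cS$ to $\hat F$. Choose $c$ so that $\hat p_1(0)\neq0$, and so that $\hat F(z_j)\ne0$ whenever $C(z_j)=0$.

Now define
$$
p^0=(0,\Pi_*)+s\hat p,\qquad F_s=p^0Xe_2/\Pi=z^{N-1-2m}C+s\hat F .
$$
Then
$$
p^0X\equiv(s,0), \tag{8}
$$
and $F_s(\pm z_j)\ne0$ for all small $s\neq0$.

The row $p^0$ is primitive for all small $s\ne0$. Its second entry is monic of degree $N-1$. At each of the finitely many zeros of $\hat p_1$, either $\Pi_*\ne0$, or the zero is some $\pm z_j$. In the latter case $\hat p_2\neq0$ there, because $C$ and $S$ have no common zero.

The numbers $\mu_k^*$ are simple zeros of $F_0$. They continue to simple zeros $\mu_k^0$ of $F_s$, holomorphic in $s$. By (7) and Lemma 2, we can fix a small $s\ne0$ for which the chain $(\mu_k^0,e_2)$ has no Wronskian zero on $(0,T)$. Since $\mu_k^0\ne\pm z_j$, each $\mu_k^0$ is also a simple zero of $p^0Xe_2$.

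### B. Equations for the target

Let $G$ be any target, and let $\epsilon$ be a second small parameter. Set
$$
(\epsilon',\theta)=\begin{cases}(\epsilon,0),&G_{22}\not\equiv0,\\ (1,1),&G_{22}\equiv0,\end{cases}
$$
so that $\theta$ is the value of $\epsilon'$ at $\epsilon=0$. Define
$$
G_\epsilon=\begin{pmatrix}\epsilon&0\\0&\epsilon'\end{pmatrix}G\begin{pmatrix}\epsilon'&0\\0&\epsilon\end{pmatrix}^{-1}.
$$
In the first case $G_\epsilon=G$. In the second case only $G_{11}$ changes, being multiplied by $\epsilon$. In both cases $G_\epsilon$ is holomorphic at $\epsilon=0$ and has determinant one.

We need a primitive first column $q^0$ such that
$$
q^0\equiv s\,G_0^{-1}(1,\theta z)^{\mathsf T},\qquad q_1^0=\theta z^N+\text{lower powers}. \tag{9}
$$
Take the interpolants, and add $\theta z\Pi_*$ to the first entry. This entry is a nonzero polynomial: it is monic if $\theta=1$, and it represents $sG_{22}$ if $\theta=0$. If $N=2m+2$, also add a multiple of $\Pi$ to make $q_1^0(0)\neq0$. Finally, add $c'\Pi_*$ to the second entry. Since $q^0(\pm z_j)\ne0$, the column is primitive for all but finitely many $c'$.

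Consider graded matrices and vectors of the form
$$
P=z^N\operatorname{diag}(\epsilon,\epsilon')+\dots,\qquad Q=z^N\operatorname{diag}(\epsilon',\epsilon)+\dots,\qquad \xi_k=(\alpha_k,1)^{\mathsf T}.
$$
The unknowns are the lower coefficients of $P$ and $Q$, and the numbers $\mu_k,\alpha_k$. We impose, for $k=1,\dots,N$,
$$
Q(\mu_k)\xi_k=0,\tag{10a}
$$
$$
e_1^{\mathsf T}(PX-G_\epsilon Q)\equiv0,\tag{10b}
$$
$$
e_1^{\mathsf T}P(\mu_k)X(\mu_k)\xi_k=0,\tag{10c}
$$
$$
e_2^{\mathsf T}P(\mu_k)X(\mu_k)\xi_k=0,\tag{10d}
$$
$$
e_2^{\mathsf T}(PX-G_\epsilon Q)e_1\equiv0.\tag{10e}
$$
By (8) and (9), a solution at $\epsilon=0$ is
$$
P=(1,\theta z)^{\mathsf T}p^0,\qquad Q=q^0e_1^{\mathsf T},\qquad \mu_k=\mu_k^0,\qquad\alpha_k=0. \tag{11}
$$

### C. Solution of the equations

We show that the linearization of (10) at (11), with respect to the unknowns, is onto. Let $\delta p,\delta\tilde p$ be the variations of the rows of $P$, and $\delta q,\delta\tilde q$ those of the columns of $Q$. All have degree below $N$. Pair (10a)–(10e), in order, with the five groups of variations
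$$
(\delta\alpha,\delta\tilde q),\qquad\delta p,\qquad\delta\mu,\qquad\delta\tilde p,\qquad\delta q\ \text{ with }\ e_1^{\mathsf T}G_0\,\delta q\equiv0 .
$$
No group enters the linearization of an earlier equation. For (10a), this uses $\alpha_k=0$ and the vanishing of the second column of $Q$ in (11). The linearization is thus block triangular, and it suffices to check its diagonal blocks.

1. The first block is the square map $(\delta\alpha,\delta\tilde q)\mapsto\big(\delta\alpha_kq^0(\mu_k^0)+\delta\tilde q(\mu_k^0)\big)_k$. On its kernel, $q^0\wedge\delta\tilde q$ vanishes at all $\mu_k^0$. Lemma 3 gives $\delta\tilde q=0$. Then $\delta\alpha=0$, because $q^0$ vanishes nowhere.

2. The second block is $\delta p\mapsto\delta p\,X\in\mathcal A^2$. It is onto by Hermite interpolation.

3. The third block multiplies $\delta\mu_k$ by the derivative of $p^0Xe_2$ at its simple zero $\mu_k^0$.

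4. The fourth block is the square map $\delta\tilde p\mapsto\big(\delta\tilde p(\mu_k^0)X(\mu_k^0)e_2\big)_k$. On its kernel, $\delta\tilde p$ and $p^0$ annihilate the same nonzero vector at each $\mu_k^0$. Lemma 3 gives $\delta\tilde p=0$.

5. The fifth block sends an interpolant $\delta q\equiv -g\,G_0^{-1}e_2$ to any prescribed $g\in\mathcal A$.

The implicit function theorem now gives a solution of (10), holomorphic in $\epsilon$, that reduces to (11) at $\epsilon=0$.

For small $\epsilon\ne0$, Lemma 1 applies. The chain is nonsingular at both endpoints, and $\det P=\det Q=\epsilon\epsilon'\chi$. Over $\mathcal A$, the matrices $PX$ and $G_\epsilon Q$ therefore have the same determinant. They share three entries by (10b) and (10e). Their common $(1,1)$ entry is close to $s$, so it is invertible, and the fourth entries agree as well. Removing the diagonal factors gives
$$
D(T,z)X(z)\equiv G\,D(0,z). \tag{12}
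$$

At $\epsilon=0$ the chain has no Wronskian zero on $(0,T)$. By Lemma 2, it is regular for almost every small $\epsilon\neq0$. Since $\chi(z_j)\ne0$, equations (5) and (12) give $U\equiv G$. This proves part (a), including the resonant case. ∎

## IV. Minimal number of transformations

### A. Lower bounds

Suppose that a regular chain of order $N$ realizes $-i\sigma_zX$. Equation (5) gives
$$
XD(0,z)X^{-1}\equiv i\sigma_zD(T,z).
$$
Taking traces, we obtain
$$
\operatorname{tr}D(0,z)-i\operatorname{tr}[\sigma_zD(T,z)]\equiv0 .
$$
The left side is a polynomial of definite parity, so it is divisible by $\Pi$. Its leading term is $2z^N$. Hence $N\ge2m$, which proves (b).

Regular chains form an open subset of $\mathbb C^N\times(\mathbb{CP}^1)^N$, and the realized target depends holomorphically on the chain. If $2N<3m$, the image is a null set in $\mathcal G$. This proves the second assertion of (c).

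The rest of this section proves the first assertion of (c). Its hypotheses imply $N\ge2$.

### B. An algebraic limit problem

Let $\sigma_+=e_1e_2^{\mathsf T}$ and $\sigma_-=e_2e_1^{\mathsf T}$. Put $L_k(x)=I+xz\sigma_\pm$, with the upper sign for odd $k$, and define
$$
M(\rho,x)=\sigma_x^N\,L_{N-1}(x_{N-1})\cdots L_1(x_1)\operatorname{diag}(\rho,\rho^{-1}).
$$
This matrix is graded and has determinant $(-1)^N$. If all $x_k\ne0$, its leading term is a nonzero multiple of $z^{N-1}\sigma_+$, so its first row is primitive.

Collect two copies of the parameters into $y=(\rho,x,\rho',x')$, which has $2N$ components. We claim that
$$
\Psi(y)=M(\rho,x)\,X\,M(\rho',x')^{-1}\in\mathcal G \tag{13}
$$
has Zariski-dense image. The outer factors $\sigma_x^N$ do not affect this claim.

First keep only the two diagonal factors and the two factors $L_1$. At $\rho=\rho'=1$ and $x_1=x_1'=0$, the kernel of the differential is given by
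$$
(a\sigma_z+bz\sigma_+)X\equiv X(a'\sigma_z+b'z\sigma_+),\qquad a,b,a',b'\in\mathbb C.
$$
For nonresonant $T$, both $C$ and $S$ are invertible in $\mathcal A$, and this reduces to
$$
a'=-a,\qquad b'=b,\qquad 2a\equiv b\,\Delta\tan\Delta T .
$$
If $m=1$, the rank is three. If $m\geq2$, the element $\Delta\tan\Delta T$ of $\mathcal A$ is not constant, so the rank is four. For $J\ge2$ this is part of nonresonance. For $J=1$ it follows from
$$
\frac{d}{d\Delta}(\Delta\tan\Delta T)=\frac{2\Delta T+\sin2\Delta T}{2\cos^2\Delta T}>0 .
$$
For resonant $T$ the rank is at least two, as is seen by varying only $a$ and $b$.

Now append the other $2N-4$ factors one at a time, from the inside out. At each stage the Zariski closure of the image is irreducible and contains the previous closure. Suppose its dimension does not increase. Then the previous closure is invariant, on one side, under the new one-parameter group. It is also invariant under the last group appended on that side.

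The Lie algebra of its stabilizer then contains $z\sigma_+$ and $z\sigma_-$. As in [3], commutators generate $z^{2n+1}\sigma_\pm$ and $z^{2n+2}\sigma_z$ for all $n\ge0$. These span $\mathfrak{sl}(2,\mathcal A)$ by Hermite interpolation, so the closure is already $\mathcal G$.

The final dimension is therefore $\min(2N,3m)$ for nonresonant $T$, and at least $\min(2N-2,3m)$ for every $T$. This proves the claim.

The image remains dense when all $x_k,x_k'$ are required to be nonzero. By Chevalley's theorem it contains a nonempty Zariski-open set. By Sard's theorem, almost every $G$ then equals $\Psi(y^0)$ at a point where all $x_k,x_k'$ are nonzero and $d\Psi$ is onto. Fix such $G$ and $y^0$.

### C. Chains of high frequency

We realize (13) as a limit of chains. The method of solving exponential equations near distant periods is borrowed from [14]. For small $h$ and $\zeta_k$, put
$$
\mu_k=\frac{i\pi}{T}\Big(\frac1h+k\Big)+\zeta_k,\qquad \nu_k=\frac1{\mu_k},\qquad\epsilon=\prod_{k=1}^N\nu_k .
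$$
Each $\nu_k$ is holomorphic in $(h,\zeta)$ and vanishes at $h=0$.

For $y$ near $y^0$, let $r$ be the first row of $M(\rho,x)$ plus $(\epsilon z^N,0)$. Let $P$ have rows $r$ and $(0,\epsilon z^N)+\tilde r$, where $\tilde r$ is a second row of degree below $N$. The condition $\det P=\epsilon^2\chi$ reads
$$
r\wedge\tilde r=\prod_k(\nu_k^2z^2-1)-\epsilon z^Nr_1 .
$$
Both sides are even of degree at most $2N-2$. This is a square linear system for $\tilde r$, invertible at $h=0$ by Lemma 3. Thus $P$ is holomorphic in $(y,h,\zeta)$, and by uniqueness it equals $M(\rho,x)$ at $h=0$. Construct $Q$ in the same way from $M(\rho',x')$.

The kernel of $P(\mu_k)$ is spanned by $(1,\gamma_k)^{\mathsf T}$, where
$$
\gamma_k=-\frac{\nu_k^{N-1}r_1(1/\nu_k)}{\nu_k^{N-1}r_2(1/\nu_k)} .
$$
The denominator is holomorphic and nonzero at $h=0$. The numerator is $\prod_{l\neq k}\nu_l$ plus a polynomial in $\nu_k$ without constant term. Since $N\ge2$, the function $\gamma_k$ is holomorphic and vanishes at $h=0$. The same holds for the function $\beta_k$ in the kernel vector $\xi_k=(1,\beta_k)^{\mathsf T}$ of $Q(\mu_k)$.

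When $1/h$ is an integer, $X(\mu_k)=\pm e^{\zeta_kT\sigma_x}$. The hypotheses of Lemma 1 are then satisfied if
$$
T\zeta_k=\operatorname{artanh}\gamma_k-\operatorname{artanh}\beta_k . \tag{14}
$$
The right side vanishes identically at $h=0$. Hence (14) has a holomorphic solution $\zeta(y,h)$ for all small complex $h$.

With this solution inserted, $PXQ^{-1}\in\mathcal G$ is holomorphic in $(y,h)$ and equals $\Psi(y)$ at $h=0$. Since $d\Psi$ is onto at $y^0$, there is a holomorphic $y(h)$ with $PXQ^{-1}\equiv G$. Taking $1/h$ to be a large integer, we obtain a chain that is nonsingular at the endpoints and satisfies
$$
\Phi:=D(T,z)X(z)D(0,z)^{-1}\equiv G .
$$

### D. Removal of interior poles

The map $\Phi$ is holomorphic on the open set of chains that are nonsingular at the endpoints and have all $\chi(z_j)\ne0$. We have shown that its image has full measure. Let $\mathcal B$ be the set of chains with a Wronskian zero on $[0,T]$.

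This closed set is null. Indeed, the diffeomorphism $\xi_k\mapsto e^{\mu_ks\sigma_x}\xi_k$ replaces $W_{1,2}(t)$ by $W_{1,2}(t+s)$. For any given chain, the values $s\in\mathbb C$ that move it into $\mathcal B$ lie on countably many horizontal segments. By Fubini's theorem, some translate of $\mathcal B$ is null, and hence so is $\mathcal B$.

By Sard's theorem, almost every $G$ is a regular value of $\Phi$. Cover the points where $d\Phi$ is onto by countably many charts in which $\Phi$ is a coordinate projection. By Fubini's theorem again, for almost every $G$ the set $\mathcal B$ is null within the fibre $\Phi^{-1}(G)$. For a discrete fibre, this means that it misses the fibre. Almost every fibre therefore contains a regular chain, which completes the proof of (c). ∎

## V. Example: Complete inversion with periodic drivings

The theorem gives the form (3) of the driving, with parameters determined implicitly. If only the transition from $|e\rangle$ to a multiple of $|g\rangle$ is required, the parameters follow from one interpolation and two polynomial factorizations. The factorization step resembles the Shinnar–Le Roux method for discrete pulses [15].

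Assume $\cos\Delta_jT\ne0$ for all $j$, and take $\mu_k=\mu_k^*$ as in (6). Write $a^\sharp(z)=(-1)^Na(-z)$. Let $a$ be monic of degree $N$, and let $b$ have lower degree, with
$$
aa^\sharp-bb^\sharp=\chi . \tag{15}
$$
Then
$$
Q=R^{-1}\begin{pmatrix}a&b\\b^\sharp&a^\sharp\end{pmatrix}R
$$
is graded with leading coefficient $I$. Provided that $a(\mu_k)\neq0$, its kernel vectors $\xi_k=R^{-1}(-b(\mu_k),a(\mu_k))^{\mathsf T}$ define a chain with
$$
u_k\propto a(\mu_k)e^{\mu_kt}-b(\mu_k)e^{-\mu_kt}. \tag{16}
$$

Since $X(\mu_k)=\pm i\sigma_x$, Lemma 1 applies with $P=\sigma_xQ\sigma_x$. If the chain is regular, equations (5) and (15) give the amplitude for remaining in the excited state:
$$
\langle e|RUR^{-1}|e\rangle=\frac{aa^\sharp e^{-zT}+bb^\sharp e^{zT}}{\chi}=e^{-zT}+2C\,\frac{bb^\sharp}{\chi}.
$$
It vanishes to order $m_j$ at every $\Delta_j$ exactly when
$$
bb^\sharp\equiv-\frac{\chi}{1+e^{2zT}} . \tag{17}
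$$

### A. One qubit

For $m=N=1$, put $\omega=\pi/T$. Equation (3) with $u_1=\sin[(\omega t+\vartheta)/2]$ gives $f=\omega/\sin(\omega t+\vartheta)$. Here $b$ is constant, $bb^\sharp=-b^2$, and (15)–(16) give $f(0)=2b$. Condition (17) therefore yields
$$
w(t)=\frac{i\omega}{\sin(\omega t+\vartheta)},\qquad \sin^2\vartheta=\frac{\omega^2\,(1+e^{2i\Delta T})}{\omega^2-4\Delta^2}. \tag{18}
$$
If $\sin2\Delta T\ne0$, the phase $\vartheta$ is not real. The driving (18) is then bounded on the whole real line, and it empties the excited state exactly at time $T$.

### B. Ensembles and robustness of any order

Take $N=m+1$, and let $B_0$ be the even interpolant of the right side of (17). For a large complex constant $\kappa$, put
$$
B=B_0-\kappa^2\Pi .
$$
The polynomial $B$ has $m$ zeros $\lambda_1',\dots,\lambda_m'$ near the points $z_j$. The polynomial $\chi+B$ has $m$ zeros $\lambda_1,\dots,\lambda_m$ near those points, and a zero $\lambda_0$ with $\lambda_0/\kappa\to1$. Their other zeros are the negatives of these. Define
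$$
a=\prod_{l=0}^m(z-\lambda_l),\qquad b=\kappa\prod_{l=1}^m(z-\lambda_l'). \tag{19}
$$
Then $bb^\sharp=B$ and $aa^\sharp=\chi+B$, so (15) and (17) hold.

The quantities $-a(\mu_k)/\kappa$ and $b(\mu_k)/\kappa$ are algebraic in $\kappa$. As $\kappa\to\infty$, they have the common nonzero limit $\prod_j(\mu_k-z_j)^{m_j}$. They are therefore holomorphic near zero in a variable $s=\kappa^{-1/n}$, for some positive integer $n$. At $s=0$ we have $u_k\propto\cosh\mu_kt$, whose Wronskians are those of (7) exchanged. By Lemma 2, the chain is regular for almost every large $\kappa$.

Equations (3), (16) and (19) thus give a driving that is a ratio of trigonometric polynomials. Starting from $|e\rangle$, the normalized population inversion at time $T$ is
$$
\frac{\langle\phi|\sigma_z|\phi\rangle}{\langle\phi|\phi\rangle}=-1+O\big((\Delta-\Delta_j)^{2m_j}\big),\qquad j=1,\dots,J .
$$
This construction does not fix the final norm. Part (a) of the theorem, applied to a NOT gate, also fixes the norm and the phase.

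## VI. Remarks on experimental implementation

Equation (2) describes two coupled waveguides with gain and loss [16], a platform already proposed in [13]. There $t$ is the propagation distance, $\Delta$ is the coupling, and $f$ is the complex mismatch between the guides. Within this model, one profile of prescribed length gives arbitrary responses for $m$ values of the coupling.

Non-Hermiticity is essential to the theorem. Let $\Gamma$ be the largest norm of a propagator over a subinterval of $[0,T]$, at either of the splittings $\Delta_1,\Delta_2$. Duhamel's formula gives
$$
\|U(z_1)-U(z_2)\|\le\Gamma^2\,T\,|\Delta_1-\Delta_2| .
$$
A real $w$ has $\Gamma=1$, so it cannot perform very different gates in a short time. A complex $w$ can do so only through large transient gain.

The theorem bounds the number of transformations, but it does not bound the amplitude. In particular, the drivings of Section III are perturbations of a superpotential with poles at both ends of the interval.

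## VII. Conclusions

Complex SUSY drivings built on the constant potential realize every finite set of prescribed propagators and derivatives, at positive splittings and in any prescribed time. This extends the particular transitions of [13] to exact universal control, while keeping a closed solution for all times and all splittings.

For nonresonant durations, almost every target needs exactly $\lceil3m/2\rceil$ transformations, and the hardest targets need either $2m$ or $2m+1$. The factors $3/2$ and $2$ parallel the typical and worst-case exponents for lifting matrices from $SL(2,\mathbb Z/q\mathbb Z)$ to $SL(2,\mathbb Z)$, studied by Sarnak and by Kamber and Varjú [17].

Two questions are not settled here. The first is whether the worst-case value is $2m$ or $2m+1$. The second concerns unitary targets. They are all covered by part (a), but they form a null set in $\mathcal G$, so part (c) does not determine their generic order.
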